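\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\ep{\epsilon}
\def\si{\sigma}
\def\d{\,\mathrm{d}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\X{\mathcal X}
\def\bfx{\boldsymbol{x}}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{A universality theorem for families of automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove that the $L$-functions of a well equidistributed family of cusp forms of polynomial size, in any degree, converge in distribution to a random Euler product in a half-plane reaching to the left of $\si=1$. Under a non-degeneracy condition they are jointly universal. No moment estimate for the $L$-functions is assumed, and the forms need not satisfy the Ramanujan conjecture. In particular, the first four symmetric power $L$-functions of Maass forms are jointly universal, as are all the symmetric power $L$-functions of holomorphic modular forms and of elliptic curves. We also characterize the largest half-plane in which the limit theorem holds by a weak condition on the number of zeros.

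\section{Introduction}

Voronin \cite{Vor} proved that a positive proportion of the vertical shifts of $\zeta(s)$ approximate any given zero-free holomorphic function on a small disc centred at $3/4$. Bagchi \cite{Bag} split this into two statements: the shifts converge in distribution to a random Euler product, and the support of this product is as large as possible. For vertical shifts, the theory now covers many $L$-functions of high degree, in strips that narrow as the degree grows; see Li--Wu \cite{LW}, Lee--Nakamura--Pa\'nkowski \cite{LNP} and the survey \cite{Mat}.

Families of distinct $L$-functions have been treated one at a time. Universality is known for Dirichlet characters \cite{Gon,Bag}, for quadratic characters \cite{MN}, for modular forms of growing level \cite{Kow} and for the twists of a fixed form \cite[Theorem 1.7]{BFKMMS}. Cherubini--Perelli \cite{CP} proved it for Hecke--Maass forms of growing eigenvalue. All these families are large compared with their conductors, and the proofs use mean value estimates that depend on this.

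Kowalski \cite[\S5]{Kow} expects Bagchi's theorem to hold for every reasonable family. He notes that the difficult input is a moment estimate, and that this can often be obtained near the line $\si=\Re(s)=1$. He also predicts that only two classes of target functions occur, according as the coefficients are real or complex. In this paper we prove a general theorem of this kind, with no moment hypothesis, and we confirm the prediction about targets for the families that it covers.

We begin with the main application. A {\it target} is a pair $(K,g)$, where $K\subset\CC$ is compact with connected complement and $g$ is continuous and zero-free on $K$ and holomorphic in its interior. It is {\it real} if $K$ is stable under conjugation, $g(\bar s)=\overline{g(s)}$, and $g>0$ on $K\cap\RR$. Put
\[
\si_k=1-\frac1{2(k+2)(k+3)}.
\]

\begin{theorem}\label{thm1}
Let $(K_1,g_1),\dots,(K_m,g_m)$ be real targets and let $\ep>0$. Then
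\[
\liminf_{R\to\infty}\frac1{|\F_R|}\#\Big\{f\in\F_R:\ \max_{k\le m}\max_{s\in K_k}|L(s,\Sym^kf)-g_k(s)|<\ep\Big\}>0
\]
in each of the following cases.
\begin{itemize}
\item[(i)] $\F_R$ is the set of Hecke--Maass cusp forms $u_j$ for the modular group with eigenvalue $1/4+r_j^2$, $r_j\le R$, and $m=4$. The sets $K_1,K_2$ lie in $1/2<\si<1$, and $K_k$ lies in $\si_k<\si<1$ for $k=3,4$.
\item[(ii)] $\F_R$ is the set of holomorphic Hecke cusp forms of level one and weight at most $R$, and $m$ is arbitrary. The set $K_k$ lies in $\si_k<\si<1$.
\item[(iii)] $\F_R$ is the set of non-CM elliptic curves $y^2=x^3+ax+b$ with integers $|a|\le R^2$, $|b|\le R^3$, such that no prime satisfies both $p^4\mid a$ and $p^6\mid b$, and $m$ is arbitrary. The set $K_k$ lies in $\si_k'<\si<1$, for a certain $\si_k'<1$ depending only on $k$.
\end{itemize}
\end{theorem}

The theorem of \cite{CP} is the part of (i) in which $k=1$ and $K_1$ is a disc.

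We now describe the general setting. A {\it family} consists of finite non-empty sets $\F_R$, numbers $Q=Q_R\to\infty$, and non-trivial cuspidal automorphic representations $\pi_1(f),\dots,\pi_m(f)$ attached to each $f\in\F_R$. Here $\pi_i(f)$ is a representation of $\GL_{n_i}$ over $\QQ$ with analytic conductor at most $Q$ and central character trivial on $\RR_{>0}$. We fix $0\le r\le m$ and assume that $\pi_i(f)$ is self-dual for $i\le r$. Write
\[
L_i(s,f)=L(s,\pi_i(f))=\prod_p\prod_{\nu=1}^{n_i}\big(1-\alpha_{i,\nu}(p)p^{-s}\big)^{-1}.
\]

The local roots at $p$ define a point $x_p(f)$ of a compact space $\X_p$. This is the space of $m$-tuples of multisets of $n_i$ numbers of modulus at most $p^{1/2}$, the first $r$ being stable under conjugation. On $\X_p$ we have the functions
\[
M_p=\max_{i,\nu}|\alpha_{i,\nu}(p)|,\qquad a_{i,p}=\sum_\nu\alpha_{i,\nu}(p),\qquad a_p=(a_{1,p},\dots,a_{m,p})\in V:=\RR^r\times\CC^{m-r}.
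\]
Let $\bfx(f)=(x_p(f))\in\X=\prod_p\X_p$. We denote by $\EE$ the average over $\F_R$, and {\it almost all} means a proportion tending to $1$ as $R\to\infty$. We consider four conditions.

\begin{itemize}
\item[(F1)] The points $\bfx(f)$ become equidistributed with respect to a product probability measure $\mu=\prod_p\mu_p$. Moreover $M_p\le1$ on the support of $\mu_p$, and $\int a_p\d\mu_p\ll p^{-1/2}$.
\item[(F2)] There is $\eta>0$ such that, with $X=Q^\eta$, we have $\EE M_p^2\ll1$ for $p\le X$ and
\[
\EE\Big|\sum_{p\le X}c_pa_{i,p}\Big|\ll\Big(\sum_{p\le X}|c_p|^2\Big)^{1/2}+\sum_{p\le X}\frac{|c_p|}{p^{1/2}}
\]
for all $i$ and all complex $c_p$.
\item[(F3)] For each $i$, any given representation equals $\pi_i(f)$ for at most $O(|\F_R|Q^{-\eta})$ members $f$.
\item[(F4)] There is $c>0$ such that, for all large $x$ and all $v\in V$, the $\mu_p$-variance of $\Re\sum_iv_ia_{i,p}$ is at least $c|v|^2$ on average over the primes in $I(x)=(x,x+x/\log^3x]$.
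\end{itemize}

Conditions (F1) and (F2) are what a trace formula or a counting theorem with any power saving typically provides. Condition (F3) says that the family has polynomial size.

Define
\[
P_{i,Y}(s,\bfx)=-\sum_{p\le Y}\sum_\nu\log\big(1-\alpha_{i,\nu}(p)p^{-s}\big)\qquad(\si>1/2).
\]
Under (F1) these sums converge in $\mu$-mean to a random function $P_{i,\infty}$, and we call $\exp P_{i,\infty}$ the {\it random Euler product}.

\begin{theorem}\label{thm2}
Assume {\rm(F1)} and {\rm(F2)}, fix $i$, and let $\Omega$ be a half-plane $\si>\si_0$ with $\si_0\ge1/2$. The following are equivalent, where $K$ runs over all compact subsets of $\Omega$ and $\ep$ over all positive numbers.
\begin{itemize}
\item[(a)] Almost all $L_i(s,f)$ have at most $\ep\log Q$ zeros in $K$.
\item[(b)] Almost all $L_i(s,f)$ are bounded by $Q^\ep$ on $K$.
\item[(c)] Almost all $L_i(s,f)$ have no zeros in $K$.
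\item[(d)] $L_i(s,f)$ converges in distribution to the random Euler product, in the space of holomorphic functions on $\Omega$.
\end{itemize}
There is a least $\si_0=\si_i^*\ge1/2$ with these properties. If {\rm(F3)} holds too, then
\[
\si_i^*\le\max(1/2,\,1-\eta/c_{n_i})<1,
\]
where $c_n>0$ depends only on $n$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(F4)}. For each $i$ let $(K_i,g_i)$ be a target in the strip $\si_i^*<\si<1$, real if $i\le r$. Let $\OO\subset\X$ be open with $\mu(\OO)>0$, and let $\ep>0$. Then
\[
\liminf_{R\to\infty}\frac1{|\F_R|}\#\Big\{f\in\F_R:\ \bfx(f)\in\OO,\ \ \max_{i\le m}\max_{s\in K_i}|L_i(s,f)-g_i(s)|<\ep\Big\}>0.
\]
\end{theorem}

The set $\OO$ allows one to prescribe, at the same time, approximate values for finitely many Hecke eigenvalues.

\begin{remark}
Condition (F4) has a simple meaning when the family has a Sato--Tate group in the sense of \cite{SST}. Let $H$ be a compact group mapping onto the Galois group of a finite extension of $\QQ$, with kernel $H_0$, and let $\chi_1,\dots,\chi_m$ be irreducible characters of $H$. Suppose that the first and second moments of $a_p$ differ by $o(1)$ from those of $(\chi_i(h))$, where $h$ is Haar distributed in the preimage of the Frobenius class of $p$. Suppose also that the representations are non-trivial on $H_0$, that $\chi_i$ is real for $i\le r$, and that $\chi_1,\dots,\chi_m,\bar\chi_{r+1},\dots,\bar\chi_m$ are distinct.

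Each $\chi_i$ then has mean zero on every coset of $H_0$. By the Chebotarev theorem with its classical error term, the average in (F4) tends to
\[
\int_H\Big(\Re\sum_iv_i\chi_i(h)\Big)^2\d h=\sum_{i\le r}v_i^2+\frac12\sum_{i>r}|v_i|^2 .
\]
So (F4) holds. Thus duality is the only relation between such functorial lifts that obstructs joint universality, and orthogonal and symplectic lifts have the same targets. \qed
\end{remark}

\begin{remark}
The Riemann hypothesis for the $L_i(s,f)$ would give $\si_i^*=1/2$. We fall short of this unconditionally, already for the symmetric cubes of Maass forms. Theorem \ref{thm2} identifies what is missing. A compact set contains $O(\log Q)$ zeros in any case, and the limit theorem holds for $\si>1/2$ exactly when this can be improved to $o(\log Q)$, off the critical line, for almost all members. \qed
\end{remark}

\begin{remark}
The proofs combine ideas from several sources. The equivalence of (a) and (b) is a family version of Backlund's criterion for the Lindel\"of hypothesis. Zero density estimates were used to study the values of symmetric power $L$-functions at $s=1$ by Cogdell--Michel \cite{CM}. The estimate that we need, free of the Ramanujan conjecture, is due to Thorner--Zaman \cite{TZ}. The explicit numbers $\si_k$ come from the duality argument of Duke--Kowalski \cite{DK}, together with the positivity of Rankin--Selberg coefficients exploited in \cite{TZ}. The study of the support adapts the arguments of Pechersky and Bagchi. \qed
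\end{remark}

Section \ref{sec2} reduces the theorems to five propositions, which are proved in Section \ref{sec3}.

\section{Outline of the proof}\label{sec2}

\subsection{Automorphic $L$-functions}
We refer to \cite[Chapter 5]{IK} for the basic theory. Let $\pi$ be a non-trivial cuspidal representation of $\GL_n$, normalized as above, with analytic conductor at most $Q$. Its local roots have modulus at most $p^{1/2}$, the function $L(s,\pi)$ is entire, and on any compact subset $K$ of $\si\ge1/2$ we have
\begin{equation}\label{2-1}
L(s,\pi)\ll_{K,n}Q^{A}\qquad\text{for some }A=A(n).
\end{equation}

\begin{lemma}[{\cite[Theorem 1.2]{TZ}}]\label{lem1}
There is $c_n>0$ with the following property. For $Q,T\ge1$ and $1/2\le\si_0\le1$, the $L$-functions of all such $\pi$ have altogether $O_n\big((QT)^{c_n(1-\si_0)}\big)$ zeros in the region $\si\ge\si_0$, $|t|\le T$.
\end{lemma}

\subsection{Approximation by finite Euler products}
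We abbreviate $P_{i,Y}(s,\bfx(f))$ to $P_{i,Y}(s,f)$.

\begin{proposition}\label{prop1}
Assume {\rm(F1)} and {\rm(F2)}, and let $K$ be a compact subset of $\si>\beta$, where $\beta>1/2$. For $1\le Y\le X$ we have
\[
\EE\max_K|P_{i,X}-P_{i,Y}|\ll Y^{1/2-\beta},\qquad \int_\X\max_K|P_{i,\infty}-P_{i,Y}|\d\mu\ll Y^{1/2-\beta}.
\]
\end{proposition}

\begin{proposition}\label{prop2}
In the setting of Theorem \ref{thm2}, {\rm(a)} implies {\rm(b)}. If {\rm(b)} holds, then for every compact $K\subset\Omega$ and every $\ep>0$ almost all $f$ satisfy
\begin{equation}\label{2-2}
\max_{s\in K}\big|L_i(s,f)e^{-P_{i,X}(s,f)}-1\big|<\ep .
\end{equation}
\end{proposition}

\subsection{The support of the random Euler product}

\begin{proposition}\label{prop3}
Assume {\rm(F1)} and {\rm(F4)}. Let $(K_i,g_i)$ be targets in $1/2<\si<1$, real for $i\le r$, and let $\OO$ and $\ep$ be as in Theorem \ref{thm3}. Then
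\[
\mu\Big\{\bfx\in\OO:\ \max_{i\le m}\max_{s\in K_i}\big|e^{P_{i,\infty}(s,\bfx)}-g_i(s)\big|<\ep\Big\}>0 .
\]
\end{proposition}

\subsection{Symmetric powers}
In the three cases of Theorem \ref{thm1} we take $\pi_k(f)=\Sym^kf$, so that $n_k=k+1$ and $r=m$. In cases (ii) and (iii) these representations are cuspidal automorphic by \cite{NT} and \cite{BCDT}, and they satisfy $M_p\le1$.

In case (i) they are automorphic by \cite{GJ,KS1,Kim}. By \cite{GJ,KS2} they are cuspidal unless $u_j$ or a lower symmetric power has a non-trivial self-twist. The twisting character would be unramified at every prime, which is impossible over $\QQ$. The Kim--Sarnak bound \cite[Appendix 2]{Kim} gives $M_p\le p^{7/16}$.

Let $\lambda_f(n)$ be the normalized Hecke eigenvalues, and put $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. At an unramified prime we have $a_{k,p}=\lambda_f(p^k)=U_k(\lambda_f(p))$. The $p$-adic Plancherel measure is the probability measure on $[-2,2]$ for which the mean of $U_k$ is $p^{-k/2}$ if $k$ is even and $0$ if $k$ is odd.

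For Maass forms let $\rho_j(n)$ be the Fourier coefficients of the $L^2$-normalized form $u_j$, and put $w_j=|\rho_j(1)|^2/\cosh\pi r_j$. Weyl's law reads $|\F_R|=R^2/12+O(R\log R)$.

\begin{lemma}\label{lem2}
In case {\rm(i)} the following hold.
\begin{itemize}
\item[(1)] {\rm(Sarnak \cite{Sar})} The vectors $(\lambda_j(p))_p$ are equidistributed for the product of the Plancherel measures.
\item[(2)] {\rm(Deshouillers--Iwaniec \cite{DI})} $\sum_{r_j\le R}w_j|\sum_{n\le N}b_n\lambda_j(n)|^2\ll(R^2+N^{1+\ep})\sum_{n\le N}|b_n|^2$.
\item[(3)] {\rm(Iwaniec \cite{Iwa}, Luo \cite{Luo})} $w_j\gg r_j^{-\ep}$ and $\sum_{r_j\le R}w_j^{-1}\ll R^2$.
\item[(4)] {\rm(Luo--Sarnak \cite{LS})} There is an absolute constant $A$ such that, for $\si=1/2$,
\[
\sum_{r_j\le R}w_j\Big|\frac{\zeta(s)}{\zeta(2s)}L(s,\Sym^2u_j)\Big|\ll|s|^AR^{2+\ep}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}[Eichler--Selberg trace formula; see \cite{Ser}]\label{lem3}
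The sum of $\lambda_f(n)$ over the eigenforms of level one and even weight $\kappa$ is $\kappa/(12\sqrt n)+O(n)$ if $n$ is a square, and $O(n)$ otherwise, uniformly in $\kappa$.
\end{lemma}

\begin{lemma}\label{lem4}
Let $p\ge5$, and let $\lambda_{a,b}(p)$ be the normalized trace of Frobenius of a non-singular curve $y^2=x^3+ax+b$ over $\mathbb F_p$.
\begin{itemize}
\item[(1)] {\rm(Birch \cite{Bir}, with Deligne's bound)} For $k\ge1$ we have $\sum_{a,b}U_k(\lambda_{a,b}(p))\ll_kp^{3/2}$.
\item[(2)] {\rm(Deuring; see \cite[\S1]{Len})} Any given value of $\lambda_{a,b}(p)$ occurs for $O(p^{3/2+\ep})$ pairs $(a,b)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Li \cite{Li}]\label{lem5}
If $\pi$ is a unitary cuspidal representation of $\GL_n$ with analytic conductor at most $Q$, then $L(1+\ep,\pi\times\tilde\pi)\ll_{n,\ep}Q^\ep$.
\end{lemma}

\begin{proposition}\label{prop4}
The three families of Theorem \ref{thm1} satisfy {\rm(F1)--(F4)}, with $Q$ a power of $R$. In cases {\rm(i)} and {\rm(ii)}, a given representation equals $\Sym^kf$ for a proportion $O(R^{-1}\log R)$ of the members.
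\end{proposition}

\begin{proposition}\label{prop5}
In case {\rm(i)} we have $\si_1^*=\si_2^*=1/2$. In cases {\rm(i)} and {\rm(ii)} we have $\si_k^*\le\si_k$ for all $k\le m$.
\end{proposition}

\subsection{Proof of the theorems}
Give spaces of holomorphic functions the topology of locally uniform convergence. For fixed $Y$, the functions $P_{i,Y}$ on $\si>1/2$ depend continuously on $\bfx$. Hence by (F1) the tuple $(\bfx,P_{1,Y},\dots,P_{m,Y})$, evaluated at a random $f\in\F_R$, converges in distribution to the same tuple under $\mu$. By Proposition \ref{prop1} and \cite[Theorem 3.2]{Bil} it follows that
\begin{equation}\label{2-3}
\big(\bfx(f),e^{P_{1,X}(\cdot,f)},\dots,e^{P_{m,X}(\cdot,f)}\big)\longrightarrow\big(\bfx,e^{P_{1,\infty}},\dots,e^{P_{m,\infty}}\big)
\end{equation}
in distribution.

We first prove Theorem \ref{thm2}. Proposition \ref{prop2} shows that (a) implies (b), and together with \eqref{2-3} that (b) implies (d). The functions without zeros on $K$ form an open set, which almost surely contains the random Euler product. So (d) implies (c), and clearly (c) implies (a).

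Condition (c) holds for $\si_0=3/2$. Since it involves only compact sets, it also holds at the infimum of the admissible $\si_0$. Finally, assume (F3) and let $K$ be a compact subset of $\si>\si_0$, where $\si_0<1$. By Lemma \ref{lem1}, the proportion of $f$ for which $L_i(s,f)$ vanishes somewhere on $K$ is
\[
\ll_K Q^{c_{n_i}(1-\si_0)-\eta}.
\]
This tends to zero if $\si_0>1-\eta/c_{n_i}$, and Theorem \ref{thm2} follows.

By \eqref{2-2}, we may replace each $e^{P_{i,X}(\cdot,f)}$ in \eqref{2-3} by $L_i(\cdot,f)$, provided that we restrict it to $\si>\si_i^*$. The conditions in Theorem \ref{thm3} define an open set, which has positive limiting measure by Proposition \ref{prop3}. This proves Theorem \ref{thm3}. Theorem \ref{thm1} follows from Theorems \ref{thm2} and \ref{thm3} and Propositions \ref{prop4} and \ref{prop5}. \qed

\section{Proof of the propositions}\label{sec3}

We often use the following consequence of Cauchy's formula. If the mean of $|G(s)|$, over a collection of holomorphic functions $G$, is at most $B$ at each point of a fixed neighbourhood of $K$, then the mean of $\max_K|G|$ is $O(B)$.

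\subsection{Proof of Proposition \ref{prop1}}
Since $M_p\le p^{1/2}$, for $\si\ge\beta$ we have
\begin{equation}\label{3-1}
-\sum_\nu\log\big(1-\alpha_{i,\nu}(p)p^{-s}\big)=a_{i,p}p^{-s}+O_\beta\big(M_p^2p^{-2\beta}\big).
\end{equation}
Hence (F2) gives
\[
\EE|P_{i,X}(s,f)-P_{i,Y}(s,f)|\ll\Big(\sum_{p>Y}p^{-2\beta}\Big)^{1/2}+\sum_{p>Y}p^{-1/2-\beta}+\sum_{p>Y}p^{-2\beta}\ll Y^{1/2-\beta},
\]
and the first assertion follows. Under $\mu$ the $a_{i,p}$ are independent and bounded, with means $O(p^{-1/2})$. They therefore satisfy the inequalities of (F2) for every value of $X$. The same computation shows that $P_{i,Y}$ converges in mean, and gives the second assertion. \qed

\subsection{Proof of Proposition \ref{prop2}}
Fix $K$ and $\ep$. We claim that there are a compact $K'\subset\Omega$ and $\ep'>0$ such that, for large $Q$, every $L_i(s,f)$ with at most $\ep'\log Q$ zeros in $K'$ is bounded by $Q^\ep$ on $K$. This shows that (a) implies (b).

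Suppose that the claim is false. Exhausting $\Omega$ by compact sets, we find $Q_h\to\infty$ and $L$-functions $F_h$ from the family such that $F_h$ has $o(\log Q_h)$ zeros in each compact subset of $\Omega$, while $\max_K|F_h|>Q_h^\ep$. The functions
\[
v_h=\frac{\log|F_h|}{\log Q_h}
\]
are subharmonic on $\Omega$. They are locally uniformly bounded above by \eqref{2-1}, and they tend to $0$ for $\si\ge2$. By \cite[Theorem 4.1.9]{Hor}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$, and along it $\limsup\max_Kv_h\le\max_Kv$.

The Laplacian of $v_h$ is $2\pi/\log Q_h$ times the counting measure of the zeros of $F_h$, so it tends to zero. Thus $v$ is harmonic. It vanishes for $\si>2$, hence on all of $\Omega$, and this contradicts $\max_Kv_h>\ep$.

Now assume (b). Choose a closed rectangle $\mathcal R\subset\Omega$ containing $K$ in its interior, with right side in $\si\ge4$. Let $\omega>0$ be the minimum on $K$ of the harmonic measure of this side. Put $G=L_ie^{-P_{i,X}}-1$. On the right side, the Euler product gives
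\[
G(s)\ll\sum_{p>X}p^{-7/2}\ll Q^{-2\eta}.
\]
By Proposition \ref{prop1} with $Y=1$, almost all $f$ satisfy $\max_{\mathcal R}|P_{i,X}|\le\log\log Q$. Together with (b), this shows that $\max_{\mathcal R}|G|\le Q^{\eta\omega}$ for almost all $f$. For these $f$ the two-constants theorem gives
\[
\max_K|G|\ll Q^{\eta\omega}Q^{-2\eta\omega},
\]
and \eqref{2-2} follows. \qed

\subsection{Proof of Proposition \ref{prop3}}
Choose $1/2<\beta<\beta'<\gamma<1$ and $T$ such that the rectangle $U=\{\beta<\si<\beta',\ |t|<T\}$ contains every $K_i$. Consider the $m$-tuples of polynomials whose first $r$ entries have real coefficients, and let $\HH$ be their closure in $L^2(U)^m$, viewed as a real Hilbert space. Its elements are holomorphic, and its norm dominates the maximum on each $K_i$.

Let $\xi_p(x_p)$ be the $m$-tuple of left hand sides of \eqref{3-1}. It lies in $\HH$ by Runge's theorem. Put $\xi_p'=\xi_p-\int\xi_p\d\mu_p$ and $a_p'=a_p-\int a_p\d\mu_p$. By (F1) and \eqref{3-1},
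\begin{equation}\label{3-2}
\sum_p\Big\|\int\xi_p\d\mu_p\Big\|<\infty,\qquad \xi_p'=a_p'p^{-s}+O(p^{-2\beta})\quad\text{on the support of }\mu_p.
\end{equation}

{\it Step 1.} We show that every non-zero $\phi\in\HH$ satisfies
\begin{equation}\label{3-3}
\sum_p\int|\langle\xi_p',\phi\rangle|\d\mu_p=\infty .
\end{equation}
For real $u$ define $\Phi(u)\in V$ by $\Phi_i(u)=\iint_Ue^{-us}\overline{\phi_i(s)}\d\si\d t$. Then
\[
\langle\xi_p',\phi\rangle=\Re\sum_i\Phi_i(\log p)a_{i,p}'+O(p^{-2\beta}).
\]

Suppose that $\Phi(u)\ll e^{-\gamma u}$ as $u\to\infty$. For $\Re z>-\beta$ we have
\[
\int_0^\infty\Phi_i(u)e^{-zu}\d u=\iint_U\frac{\overline{\phi_i(s)}}{s+z}\d\si\d t .
\]
The right side is holomorphic outside the closure of $-U$, and the left side is holomorphic in the half-plane $\Re z>-\gamma$, which contains this closure. The two regions have connected intersection. So the right side extends to an entire function vanishing at infinity, and is zero. Expanding it at infinity, we find that each $\phi_i$ is orthogonal to all polynomials, whence $\phi=0$. This contradiction shows that there are arbitrarily large $u_1$ with $|\Phi(u_1)|\ge e^{-\gamma u_1}$.

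For $u\ge0$ we have $\Phi^{(h)}(u)\ll(1+T)^h$, uniformly in $h$. Hence, for large $u_1$, the Taylor polynomial $\Psi$ of $\Phi$ at $u_1$ of degree $\lceil u_1\rceil$ satisfies $|\Phi-\Psi|\le e^{-2u_1}$ on $[u_1-1,u_1+1]$. Let $v=\Psi(u_0)$ be a value of largest norm on this interval, so that $|v|\ge e^{-\gamma u_1}$. Markov's inequality for polynomials gives $\Psi'\ll u_1^2|v|$ there. Taking a subinterval of length $2u_1^{-3}$ with endpoint $u_0$, we obtain $x\asymp e^{u_1}$ such that
\[
\Phi(\log p)=v+O(|v|/u_1)\qquad\text{for all }p\in I(x).
\]

The variable $\Re\sum_iv_ia'_{i,p}$ is $O(|v|)$. By (F4), its mean absolute value is therefore $\gg|v|$ on average over $p\in I(x)$. By the prime number theorem, the primes in $I(x)$ contribute
\[
\gg\frac{|v|x}{\log^4x}-O(1)\gg\frac{x^{1-\gamma}}{\log^4x}
\]
to the sum in \eqref{3-3}. This proves \eqref{3-3}.

{\it Step 2.} Let $h\in\HH$ and $\delta>0$. We show that, with positive probability,
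\begin{equation}\label{3-4}
\bfx\in\OO\qquad\text{and}\qquad\Big\|\sum_p\xi_p(x_p)-h\Big\|<5\delta .
\end{equation}
Let $W_p$ be the set of barycentres $\int\xi_p'\d\nu$ of probability measures $\nu$ on the support of $\mu_p$. It is convex and contains $0$, and
\[
\sup_{w\in W_p}\langle w,\phi\rangle\ge\frac12\int|\langle\xi_p',\phi\rangle|\d\mu_p .
\]
For any $Y$, the finite sums $\sum_{p>Y}w_p$ with $w_p\in W_p$ thus form a convex set on which, by \eqref{3-3}, no non-zero continuous linear functional is bounded above. By the Hahn--Banach theorem this set is dense in $\HH$.

Choose a point $(y_p)$ of $\OO$ in the support of $\mu$. Take $Y$ so large that $\sum_{p>Y}\sup\|\xi_p'\|^2<\delta^2$, the supremum being over the support of $\mu_p$, and that $\bfx\in\OO$ whenever $x_p$ is close enough to $y_p$ for all $p\le Y$. There are $Z>Y$ and elements $w_p=\int\xi_p'\d\nu_p$ of $W_p$ such that
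\[
\Big\|h-\sum_{p\le Y}\xi_p(y_p)-\sum_{p>Y}\int\xi_p\d\mu_p-\sum_{Y<p\le Z}w_p\Big\|<\delta .
\]
If we choose new points $y_p$ for $Y<p\le Z$ independently according to $\nu_p$, the mean square of $\|\sum_{Y<p\le Z}(\xi_p'(y_p)-w_p)\|$ is less than $\delta^2$. Fix a choice for which this norm is less than $\delta$.

The event that $x_p$ is close to $y_p$ for all $p\le Z$ has positive $\mu$-measure. It is independent of the event $\|\sum_{p>Z}\xi_p'\|<2\delta$, which has measure at least $3/4$ by Chebyshev's inequality. On the intersection, \eqref{3-4} holds.

{\it Step 3.} Since $K_i$ has connected complement, $g_i$ has a continuous logarithm $h_i$ on $K_i$, holomorphic in the interior. For $i\le r$ we can arrange that $h_i(\bar s)=\overline{h_i(s)}$, as follows. The function
\[
e(s)=\frac{h_i(s)-\overline{h_i(\bar s)}}{2\pi i}
\]
is continuous and integer valued. It satisfies $e(\bar s)=e(s)$, and its values on $K_i\cap\RR$ are even. Put $N=e/2$ where $e$ is even. Where $e$ is odd, put $N=e$ in the upper half-plane and $N=0$ in the lower one. Then $h_i-2\pi iN$ has the required symmetry.

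By Mergelyan's theorem, each $h_i$ is a uniform limit of polynomials on $K_i$, and for $i\le r$ these may be symmetrized to have real coefficients. The proposition follows by applying \eqref{3-4} to such a tuple of polynomials, with $\delta$ small. \qed

\subsection{Proof of Proposition \ref{prop4}}
In each case we shall find that, for large $p$, the measure $\mu_p$ gives mass $1-O(1/p)$ to symmetric powers of unramified tempered parameters, and that $U_k$ has mean $O_k(p^{-1/2})$ on this part for every $k\ge1$. The relation $U_kU_l=U_{k+l}+U_{k+l-2}+\dots+U_{|k-l|}$ then shows that the covariance matrix of $a_p$ tends to the identity, which gives (F4). It remains to check (F1)--(F3), with $\eta$ sufficiently small.

{\it Case} (i). We may take $Q=R^6$. Condition (F1) follows from Lemma \ref{lem2}(1). By Lemma \ref{lem2}(2), (3) and the Cauchy--Schwarz inequality, as in \cite{CP},
\begin{equation}\label{3-5}
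\EE\Big|\sum_{n\le N}b_n\lambda_j(n)\Big|\ll\Big(1+\frac{N^{1+\ep}}{R^2}\Big)^{1/2}\Big(\sum_{n\le N}|b_n|^2\Big)^{1/2}.
\end{equation}
If $|\lambda_j(p)|>2$, the local roots $\alpha^{\pm1}$ of $u_j$ are real, and $\lambda_j(p^8)\ge\alpha^{\pm8}$. Hence $M_p^2\le1+|\lambda_j(p^8)|$ in all cases, and \eqref{3-5} gives (F2) when $X\le R^{1/8}$. Finally, the archimedean parameters of $\Sym^ku_j$ determine $r_j$, whose multiplicity is $O(R\log R)$ by Weyl's law.

{\it Case} (ii). We may take $Q=R^{m+2}$. Summing Lemma \ref{lem3} over the weights gives $|\F_R|\asymp R^2$ and
\[
\EE\lambda_f(n)=\begin{cases}n^{-1/2}+O(n/R)&\text{if $n$ is a square,}\\ O(n/R)&\text{otherwise.}\end{cases}
\]
With Deligne's bound this yields (F1), again for the Plancherel measures. It also gives
\[
\EE\Big|\sum_{p\le X}c_p\lambda_f(p^k)\Big|^2\ll\Big(1+\frac{X^{2k+1}}R\Big)\sum_p|c_p|^2+\Big(\sum_p\frac{|c_p|}{p^{1/2}}\Big)^2,
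\]
and (F2) follows. The representation $\Sym^kf$ determines the weight of $f$, and each weight has $O(R)$ forms.

{\it Case} (iii). The conductor exponent of $\Sym^kE$ is at most $k+1$ at a bad prime $p\ge5$, and is $O_k(1)$ at $2$ and $3$. So we may take $Q=R^{6m+7}$. Write $\Delta=4a^3+27b^2$. The singular and the CM pairs $(a,b)$ number $O(R^3)$.

Let $\nu_p$ be the normalized Haar measure on $\ZZ_p^2\setminus(p^4\ZZ_p\times p^6\ZZ_p)$. M\"obius inversion over the integers $d$ with $d^4\mid a$ and $d^6\mid b$ shows that $|\F_R|=4R^5/\zeta(10)+O(R^3)$, and that the pairs are equidistributed for $\prod_p\nu_p$. It also shows the following. If $q\le R$ is squarefree, and a class modulo $q$ is non-zero modulo every prime factor of $q$, then the proportion of $\F_R$ in this class equals its measure up to $O(R^{-2})$.

The Weil--Deligne representation at $p$, and hence $x_p$, is a locally constant function of $(a,b)\in\ZZ_p^2$ outside the null set $\Delta=0$; see \cite{Kis}. Together with Lemma \ref{lem4}(1), this gives (F1).

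Let $a^\flat_{k,p}$ equal $a_{k,p}$ if $p\nmid6\Delta$, and $0$ otherwise. It depends only on $(a,b)$ modulo $p$. For distinct primes $p,p'\le R^{1/2}$, the count above and Lemma \ref{lem4}(1) give
\[
\EE|a_{k,p}-a^\flat_{k,p}|\ll p^{-1},\qquad \EE\,a^\flat_{k,p}a^\flat_{k,p'}\ll(pp')^{-1/2}+(pp')^2R^{-2}.
\]
So (F2) holds when $X\le R^{2/5}$.

For (F3), take a prime $p\asymp R^{1/2}$. If $\Sym^kE$ is given, then either $p\mid\Delta$, or $\lambda_{a,b}(p)$ is one of at most $k$ numbers. By Lemma \ref{lem4}(2), this happens for a proportion $O(p^{-1/2+\ep}+p^2R^{-2})=O(R^{-1/5})$ of the curves. \qed

\subsection{Proof of Proposition \ref{prop5}}
We first verify condition (b) of Theorem \ref{thm2} in $\si>1/2$, for Maass forms and $k=1,2$.

Let $\varphi$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2]$. The functional equation gives $L(-1+it,u_j)\ll(R+|t|)^3$. By Mellin inversion and a shift of contour to this line,
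\[
L(s,u_j)=\sum_n\frac{\lambda_j(n)}{n^s}\varphi\Big(\frac n{R^2}\Big)+O(1)
\]
locally uniformly in $\si\ge1/2$. Hence $\EE|L(s,u_j)|\ll R^\ep$ by \eqref{3-5}, and (b) follows for $k=1$.

For $k=2$ consider the entire function
\[
F_j(s)=(2s-1)(s-1)\zeta(s)L(s,\Sym^2u_j)e^{s^2}.
\]
By Lemma \ref{lem2}(3) and (4), we have $\EE\int|F_j(1/2+it)|\d t\ll R^\ep$. The integral over any line $\si=B\ge2$ is $O_B(1)$. Cauchy's formula in a strip therefore gives $\EE\max_K|F_j|\ll R^\ep$ for every compact $K$ in $\si>1/2$. We obtain (b) by applying this to a contour that surrounds a given compact set and avoids the zeros of $\zeta(s)$, and then using the maximum principle.

For the second assertion, put $n=k+1$. In case (i) we may assume that $k\ge3$. Fix
\[
0<\delta<\frac1{(n+1)(n+2)},\qquad\beta=1-\delta,\qquad Z=R^n .
\]
We show that $\si_k^*\le1-\delta/2$, which suffices. The bound on $\delta$ allows us to fix $\theta$ with
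\begin{equation}\label{3-6}
\theta(1-2\delta)>n^2/2,\qquad 2\delta\theta+3n\delta<1 .
\end{equation}
We may assume that $X\le Z$. Recall that $X$ is a fixed positive power of $R$.

{\it Step 1: Rankin--Selberg estimates.} Let $\pi,\pi'$ be among the representations $\Sym^kf$. They are unramified at every prime. Denote by $\lambda_\pi(h)$ and $\lambda_{\pi\times\tilde\pi'}(h)$ the Dirichlet coefficients of $L(s,\pi)$ and $L(s,\pi\times\tilde\pi')$. By Cauchy's identity, $\lambda_{\pi\times\tilde\pi'}(p^e)$ is the sum, over the partitions of $e$, of the Schur function of the local roots of $\pi$ times the conjugate Schur function for $\pi'$. The partition with one row contributes $\lambda_\pi(p^e)\overline{\lambda_{\pi'}(p^e)}$. Hence, for any such representations $\pi^{(1)},\dots,\pi^{(J)}$ and any complex $c_j$,
\begin{equation}\label{3-7}
\Big|\sum_jc_j\lambda_{\pi^{(j)}}(h)\Big|^2\le\sum_{j,j'}c_j\overline{c_{j'}}\,\lambda_{\pi^{(j)}\times\tilde\pi^{(j')}}(h).
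\end{equation}

In particular the form on the right is positive semidefinite. So Lemma \ref{lem5} shows that $\sum_{h\le x}|\lambda_\pi(h)|^2\ll x^{1+\ep}R^\ep$, and that both $L$-functions are $O(R^\ep)$ on $\si=1+\ep$. The archimedean components are tempered, with parameters $O(R)$. By the functional equation and the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{3-8}
L(s,\pi)\ll R^{n\delta/2+\ep}\qquad\text{locally uniformly in }\si\ge\beta .
\end{equation}
In the same way $L(it,\pi\times\tilde\pi')\ll(R+|t|)^{n^2/2+\ep}$. The only possible pole is at $s=1$. It occurs when $\pi=\pi'$, and has residue $O(R^\ep)$. Thus, for a fixed smooth $W$ compactly supported in $(0,\infty)$,
\begin{equation}\label{3-9}
\sum_h\lambda_{\pi\times\tilde\pi'}(h)W(h/N)\ll R^\ep\big(N\,\mathbf 1_{\pi=\pi'}+R^{n^2/2}\big).
\end{equation}

{\it Step 2: the primes up to $Z$.} Fix $s$ with $\si\ge\beta$, let $X\le x\le Z$ and $x<x'\le2x$, and put
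\[
z_p=\lambda_\pi(p)p^{-s},\qquad S(\pi)=\sum_{x<p\le x'}z_p .
\]
We claim that, for some $\kappa>0$ and uniformly in $s$, $x$ and $x'$,
\begin{equation}\label{3-10}
\EE|S(\Sym^kf)|\ll R^{-\kappa}.
\end{equation}

By Step 1 we have $\|z\|^2:=\sum|z_p|^2\ll x^{1-2\beta}R^\ep$. Hence $S(\pi)\ll Z^\delta R^\ep$, and also $\|z\|\ll R^{-2\kappa}$ if $\kappa$ is small enough. Let $\ell\ge1$ be the least integer such that $N=x^\ell\ge R^\theta$. Then $\ell\ll1$ and $N\le R^{\theta+n}$. Let $e_\ell(z)$ be the $\ell$-th elementary symmetric function of the $z_p$. Since $|\sum z_p^d|\le\|z\|^d$ for $d\ge2$, Newton's identities give
\[
\ell!\,e_\ell(z)=S(\pi)^\ell+O\Big(\sum_{d=2}^\ell|S(\pi)|^{\ell-d}\|z\|^d\Big).
\]
Therefore $|S(\pi)|>R^{-\kappa}$ implies $|e_\ell(z)|\gg R^{-\kappa\ell}$. By multiplicativity,
\[
e_\ell(z)=\sum_{N<h\le2^\ell N}b_h\lambda_\pi(h),
\]
where the $b_h$ do not depend on $\pi$ and satisfy $|b_h|\le N^{-\beta}$.

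Suppose that $|S(\pi)|>R^{-\kappa}$ for $J$ distinct representations. Choose $c_j$ of modulus $1$ that align the corresponding numbers $e_\ell(z)$, and choose $W\ge0$ with $W\ge1$ on $[1,2^\ell]$. The Cauchy--Schwarz inequality, \eqref{3-7} and \eqref{3-9} give
\[
J^2R^{-2\kappa\ell}\ll N^{1-2\beta}R^\ep\big(JN+J^2R^{n^2/2}\big).
\]
By the first inequality in \eqref{3-6}, the term containing $J^2$ on the right is negligible when $\kappa$ and $\ep$ are small. Hence $J\ll N^{2\delta}R^{2\kappa\ell+\ep}$. Proposition \ref{prop4} now gives
\[
\EE|S(\Sym^kf)|\ll R^{-\kappa}+JR^{-1+\ep}Z^\delta\ll R^{-\kappa}+R^{-1+2\delta\theta+3n\delta+2\kappa\ell+2\ep},
\]
and \eqref{3-10} follows from the second inequality in \eqref{3-6}.

The error terms in \eqref{3-1} have bounded sum over all primes. This is clear in case (ii), and in case (i) it holds because $M_p\le p^{7/16}$ and $\beta>29/30$. Summing \eqref{3-10} over dyadic intervals and using Proposition \ref{prop1}, we conclude that
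\begin{equation}\label{3-11}
\EE\max_{\mathcal R}|P_{k,Z}|\ll_{\mathcal R}1\qquad\text{for every compact }\mathcal R\subset\{\si>\beta\}.
\end{equation}

{\it Step 3: absence of zeros.} Let $K$ be a compact subset of $\si>1-\delta/2$, and let $\si_K$ be the least real part on $K$. Consider the rectangle $\mathcal R=\{\beta+\ep\le\si\le B,\ |t|\le T\}$, where $\ep$ is small and $B,T$ are large, and put $G=L_ke^{-P_{k,Z}}-1$.

By \eqref{3-8} and \eqref{3-11}, almost all $f$ satisfy $\max_{\mathcal R}|G|\le R^{n\delta/2+\ep}$. On the side $\si=B$, the Euler product gives $G\ll Z^{3/2-B}$. If $\omega$ is the minimum on $K$ of the harmonic measure of this side, then
\[
\max_K|G|\ll R^{\,n\delta/2+\ep-n(B-3/2)\omega}.
\]
As $T\to\infty$ we have $\omega\to(\si_K-\beta-\ep)/(B-\beta-\ep)$. So we can fix $\ep$, $B$ and $T$ for which the exponent is as close as we like to
\[
n\delta/2-n(\si_K-\beta)=n(1-\delta/2-\si_K)<0 .
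\]
Hence almost all $L(s,\Sym^kf)$ have no zeros in $K$. This is condition (c) of Theorem \ref{thm2}, and it gives $\si_k^*\le1-\delta/2$. \qed

\begin{thebibliography}{99}

\bibitem{Bag} B. Bagchi, {\it The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series}, Ph.D. thesis, Indian Statistical Institute, Calcutta, 1981.

\bibitem{Bil} P. Billingsley, {\it Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Bir} B. J. Birch, {\it How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. 43 (1968).

\bibitem{BFKMMS} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c, W. Sawin, {\it The second moment theory of families of $L$-functions}, arXiv:1804.01450.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, R. Taylor, {\it On the modularity of elliptic curves over $\QQ$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001).

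\bibitem{CP} G. Cherubini, A. Perelli, {\it A spectral universality theorem for Maass $L$-functions}, arXiv preprint, November 2018.

\bibitem{CM} J. Cogdell, Ph. Michel, {\it On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004).

\bibitem{DI} J.-M. Deshouillers, H. Iwaniec, {\it Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).

\bibitem{DK} W. Duke, E. Kowalski, {\it A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).

\bibitem{GJ} S. Gelbart, H. Jacquet, {\it A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Gon} S. M. Gonek, {\it Analytic properties of zeta and $L$-functions}, Ph.D. thesis, University of Michigan, 1979.

\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

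\bibitem{Iwa} H. Iwaniec, {\it Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).

\bibitem{IK} H. Iwaniec, E. Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Kim} H. Kim, {\it Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with appendices by D. Ramakrishnan and by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).

\bibitem{KS1} H. Kim, F. Shahidi, {\it Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. 155 (2002).

\bibitem{KS2} H. Kim, F. Shahidi, {\it Cuspidality of symmetric powers with applications}, Duke Math. J. 112 (2002).

\bibitem{Kis} M. Kisin, {\it Local constancy in $p$-adic families of Galois representations}, Math. Z. 230 (1999).

\bibitem{Kow} E. Kowalski, {\it Bagchi's theorem for families of automorphic forms}, arXiv:1702.05610.

\bibitem{LNP} Y. Lee, T. Nakamura, \L. Pa\'nkowski, {\it Selberg's orthonormality conjecture and joint universality of $L$-functions}, arXiv:1503.03620.

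\bibitem{Len} H. W. Lenstra, {\it Factoring integers with elliptic curves}, Ann. of Math. 126 (1987).

\bibitem{LW} H. Li, J. Wu, {\it The universality of symmetric power $L$-functions and their Rankin--Selberg $L$-functions}, arXiv:math/0609207.

\bibitem{Li} X. Li, {\it Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).

\bibitem{Luo} W. Luo, {\it Values of symmetric square $L$-functions at $1$}, J. Reine Angew. Math. 506 (1999).

\bibitem{LS} W. Luo, P. Sarnak, {\it Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\ZZ)\backslash\mathbb H^2$}, Publ. Math. IH\'ES 81 (1995).

\bibitem{Mat} K. Matsumoto, {\it A survey on the theory of universality for zeta and $L$-functions}, arXiv:1407.4216.

\bibitem{MN} H. Mishou, H. Nagoshi, {\it Functional distribution of $L(s,\chi_d)$ with real characters and denseness of quadratic class numbers}, Trans. Amer. Math. Soc. 358 (2006).

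\bibitem{NT} J. Newton, J. Thorne, {\it Symmetric power functoriality for holomorphic modular forms}, I and II, Publ. Math. IH\'ES 134 (2021).

\bibitem{Sar} P. Sarnak, {\it Statistical properties of eigenvalues of the Hecke operators}, in Analytic Number Theory and Diophantine Problems, Birkh\"auser, 1987.

\bibitem{SST} P. Sarnak, S. W. Shin, N. Templier, {\it Families of $L$-functions and their symmetry}, arXiv:1401.5507.

\bibitem{Ser} J.-P. Serre, {\it R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).

\bibitem{TZ} J. Thorner, A. Zaman, {\it An unconditional $\GL_n$ large sieve}, Adv. Math. 378 (2021).

\bibitem{Vor} S. M. Voronin, {\it Theorem on the ``universality'' of the Riemann zeta-function}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975).

\end{thebibliography}

\end{document}
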